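\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathscr M}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\id}{\operatorname{id}}

\title[Global GPT cancellation]{Global High-Order GPT Cancellation on Prescribed Noncircular Multilayers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cancellation of generalized polarization tensors (GPTs) in a planar multilayer whose interfaces are prescribed, so that only the coating conductivities can be chosen.
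We first show that, on an open and dense set of \(Q\)-fold symmetric geometries with \(K\) coatings and \(Q>2K\), finite positive conductivities cancel the complete contracted GPT block of order \(K\) for every core conductivity.
No smallness is required of the contrast, the core, or the deviation from circles, and the solutions issuing from the homogeneous medium continue to all core contrasts.
We then show that the solution need not be unique when \(K\geq2\), even for convex layers.
These results answer the uniqueness question of Deng, Liu, and Tao, and their continuation question for generic geometries.
Without symmetry, \(K^2\) generic coatings cancel the second-type block for every core, whereas the complete block cannot be canceled on an open set of geometries.
Finally, sufficiently many prescribed level curves of the Green function of a generic domain allow complete cancellation for every core.
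\end{abstract}

\maketitle

\section{Introduction}

Let \(\sigma\) be a conductivity in \(\R^2\) that equals one outside a bounded set.
A harmonic incident field \(H\) produces the potential \(u_H\) determined by
\begin{equation}\label{eq:problem}
 \nabla\cdot(\sigma\nabla u_H)=0\quad\text{in }\R^2,
 \qquad u_H-H=O(|x|^{-1})\quad\text{as }|x|\to\infty.
\end{equation}
The multipole coefficients of \(u_H-H\) are the contracted generalized polarization tensors (CGPTs) \cite{AK}.
A structure is \(K\)-GPT-vanishing if all couplings between incident and outgoing modes of order at most \(K\) are zero.
Ammari, Kang, Lee, and Lim \cite{AKLL} introduced such structures to raise the accuracy of the near-cloak of \cite{KSVW} from \(O(\rho^2)\) to \(O(\rho^{2K+2})\).
Their construction leads to the \emph{material problem}: given a core and a family of nested interfaces, find coating conductivities that make the structure \(K\)-GPT-vanishing.

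Sun and Deng \cite{SD} solved this problem for concentric disks and balls with arbitrary radii.
They applied Brouwer degree and Borsuk's theorem to the polynomial system obtained by separating variables.

For other shapes, earlier work follows three lines.
The first changes the interfaces.
It includes numerical shape optimization \cite{FKL}, weakly neutral coatings of perturbed disks \cite{KLS}, and large double coatings that cancel any finite number of the multipoles generated by uniform fields \cite{Choi}.
The second changes the transmission law by allowing imperfect bonding \cite{KL,CL}.

The third keeps both fixed.
Choi, Kim, and Lim \cite{CKL} used level curves of an exterior conformal map and constructed inclusions for which one of the two families of polarization tensors is suppressed.
Deng, Liu, and Tao \cite{DLT} showed that rotational symmetry of order \(Q>2K\) reduces the material problem to \(K\) real equations.
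They solved it globally for \(K=1\).
For \(K\geq2\) they solved it, under a nondegeneracy condition, for cores that are small or of weak contrast, and also for conformal level curves close to concentric circles.
Their result without symmetry is perturbative as well, and it moves the interfaces.
They left two questions open: whether the solutions continue globally on general noncircular geometries, and whether they are globally unique.

Away from circles there is no finite formula for the response.
We use two general facts in its place.
A coating of extreme conductivity hides everything inside it, so the response on the boundary of the space of materials does not depend on the core.
By the duality of Keller and Dykhne \cite{Keller,Dykhne}, the second-type part of this boundary response is odd.
Borsuk's theorem then applies, as in \cite{SD}, provided that the boundary response has no zero.

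The main difficulty is to exclude such zeros.
The usual transversality argument is not available, because the shape derivatives of the equations need not be independent.
We show that a zero which survives all small smooth deformations must also survive the creation of a small inclusion outside the multilayer, and that this is impossible.

Our results are the following.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*,itemsep=0.4em]
\item \emph{Global existence and continuation.}
For \(Q>2K\), the material problem with \(K\) coatings is solvable for every symmetric core on a set of symmetric geometries that is open and dense under smooth deformations.
The local branch of \cite{DLT} lies on a connected set of solutions that reaches every core conductivity (Theorem~\ref{thm:global} and Corollary~\ref{cor:complete}).
\item \emph{Failure of global uniqueness.}
For every \(K\geq2\), there are several solutions on an open set of convex symmetric geometries (Theorem~\ref{thm:nonunique}).
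\item \emph{General geometries without symmetry.}
The second-type block can be canceled for every core by \(K^2\) generic coatings, and this number is optimal.
In contrast, layers close to homothetic ellipses cannot cancel even the polarization tensor (Proposition~\ref{prop:ellipse}).
\item \emph{Complete cancellation without symmetry.}
On sufficiently many arbitrarily prescribed level curves of a generic interior conformal map, the conductivities alone cancel the complete block for every core (Theorem~\ref{thm:green}).
\end{enumerate}

On the exceptional symmetric geometries excluded in (i), we obtain exact cancellation only by making one coating perfectly insulating.
We do not know whether finite conductivities always suffice there.
We also do not decide uniqueness for concentric disks, and the number of layers in (iv) is not explicit.

\subsection*{Organization of the paper}
Section~\ref{sec:formulation} sets up the problem and proves the duality and shielding lemmas.
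Section~\ref{sec:main} states the results under cyclic symmetry.
Section~\ref{sec:generic} proves genericity, and Section~\ref{sec:degree} proves existence, continuation, and nonuniqueness.
Section~\ref{sec:free} states and proves the results on complete cancellation without symmetry.

\section{Problem formulation, duality, and shielding}\label{sec:formulation}

\subsection{Multilayers and the two CGPT blocks}

Identify \(\R^2\) with \(\C\), and fix an open disk \(B\) centered at the origin.
A \emph{geometry with \(L\) coatings} is a family \(\mathcal D=(D_0,\dots,D_L)\) of simply connected Lipschitz domains with
\[
 D_0\Subset D_1\Subset\dots\Subset D_L\Subset B.
\]
The coating \(A_j=D_j\setminus\overline{D_{j-1}}\) has conductivity \(\sigma_j=e^{\eta_j}\), where \(\eta\in\R^L\).
The background conductivity is \(\sigma_{L+1}=1\).
A \emph{core} \(\kappa\) is a bounded, uniformly positive, measurable symmetric matrix field on \(D_0\), or one of the ideal cores \(0\) and \(\infty\).
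The core \(0\) is insulating, and the core \(\infty\) has constant potential and zero total flux.

For harmonic polynomials \(H,H'\), put \(w_H=u_H-H\) and
\[
 \M(H',H)=\int_{\partial B}(H'\partial_\nu w_H-w_H\partial_\nu H')\,ds.
\]
This form is symmetric, and we extend it complex bilinearly.
The complex CGPTs are \(\N^{(1)}_{mn}=\M(z^m,z^n)\) and \(\N^{(2)}_{mn}=\M(\bar z^m,z^n)\).
Equivalently, the solution \(u_n\) with incident field \(z^n\) has the expansion
\begin{equation}\label{eq:expansion}
 u_n=z^n-\sum_{m\geq1}\frac{\N^{(1)}_{mn}z^{-m}+\N^{(2)}_{mn}\bar z^{-m}}{4\pi m}
\end{equation}
near infinity.
We write \(\N^{(1)}\) and \(\N^{(2)}\) for the blocks \(1\leq m,n\leq K\).
The first is symmetric and the second is Hermitian.
The structure is \emph{\(K\)-GPT-vanishing} if both are zero.

For real \(H\), Green's formula gives the Dirichlet principle
\begin{equation}\label{eq:dirichlet}
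\begin{gathered}
 \M(H,H)=\min_{v\in H^1(B)}\Big\{\int_B\sigma\nabla v\cdot\nabla v+X_H(v)\Big\},\\
 X_H(v)=\int_{\R^2\setminus B}|\nabla W_{v-H}|^2-2\int_{\partial B}v\,\partial_\nu H+\int_B|\nabla H|^2 .
\end{gathered}
\end{equation}
Here \(W_f\) is the bounded exterior harmonic extension of \(f|_{\partial B}\), and the minimum is attained at \(u_H\).
We set \(\sigma=0\) on an insulating core and require \(v\) to be constant on a conducting one.
The functional \(X_H\) is convex, continuous, and bounded below, and it depends only on the trace of \(v\) modulo constants.
The same formula holds with \(B\) replaced by any smooth Jordan domain containing \(D_L\).

\subsection{Cyclic symmetry and deformations}

Let \(Q\geq1\) and \(\omega=e^{2\pi i/Q}\), and let \(C_Q\) be the group generated by \(z\mapsto\omega z\).
The value \(Q=1\) means that no symmetry is imposed.
In a \(C_Q\)-invariant medium, uniqueness gives \(u_n(\omega z)=\omega^nu_n(z)\).
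By \eqref{eq:expansion}, this yields the selection rules of \cite{DLT}:
\begin{equation}\label{eq:selection}
 \N^{(1)}_{mn}=0\ \text{ unless }Q\mid m+n,
 \qquad
 \N^{(2)}_{mn}=0\ \text{ unless }Q\mid m-n.
\end{equation}
Let \(\mathcal H\) be the real vector space of Hermitian \(K\times K\) matrices obeying the second rule.
Its dimension is
\[
 L_{K,Q}=\#\{(m,n):1\leq m,n\leq K,\ Q\mid m-n\}.
\]
Thus \(L_{K,1}=K^2\), and \(L_{K,Q}=K\) for \(Q\geq K\).
For a symmetric geometry and an invariant core, define the material map
\[
 \mathcal G(\kappa,\eta)=\N^{(2)}\in\mathcal H .
\]
If \(Q>2K\), the structure is \(K\)-GPT-vanishing exactly when \(\mathcal G=0\).

Let \(\Diff_Q\) be the group of smooth diffeomorphisms of the plane that commute with \(C_Q\) and equal the identity outside \(B\).
With the \(C^\infty\) topology, it is an open subset of an affine separable Fr\'echet space, and hence a Baire space.
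Passing from \(\mathcal D\) to \(\Phi(\mathcal D)\) and changing variables leaves \(X_H\) unchanged.
It multiplies each scalar conductivity in \eqref{eq:dirichlet} by the matrix
\begin{equation}\label{eq:pullback}
 a_\Phi=(\det D\Phi)\,D\Phi^{-1}D\Phi^{-\mathsf T}.
\end{equation}

\subsection{Duality and shielding}

The first lemma is Keller--Dykhne duality written for the CGPTs.

\begin{lemma}\label{lem:duality}
For a multilayer with constant core \(\kappa\in[0,\infty]\), replacing \(\sigma\) by \(1/\sigma\) preserves \(\N^{(1)}\) and changes the sign of \(\N^{(2)}\).
\end{lemma}

\begin{proof}
By symmetry we may assume \(\kappa<\infty\).
The current \(\sigma\nabla u_n\) is divergence-free in the plane, so there is \(v\) with \(\nabla v=\sigma(-\partial_2u_n,\partial_1u_n)\).
This function solves the equation for \(1/\sigma\).
If \(\kappa=0\), it is constant on the core, and its total flux vanishes because \(u_n\) is single-valued.
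Outside \(D_L\), the function \(v\) is a harmonic conjugate of \(u_n\).
Conjugation multiplies holomorphic terms by \(-i\) and antiholomorphic terms by \(i\).
Hence, up to a constant, \(iv\) has the expansion \eqref{eq:expansion} with \(\N^{(2)}_{mn}\) replaced by \(-\N^{(2)}_{mn}\).
\end{proof}

Introduce the contrasts
\[
 \gamma_j=\frac{\sigma_j-\sigma_{j+1}}{\sigma_j+\sigma_{j+1}},
 \qquad\text{so that}\qquad
 \eta_j=\sum_{i=j}^L\log\frac{1+\gamma_i}{1-\gamma_i}.
\]
The map \(\gamma\mapsto\eta\) is an odd diffeomorphism from \((-1,1)^L\) onto \(\R^L\).
For \(\gamma\) on the boundary of the cube, let \(j\) be the largest index with \(|\gamma_j|=1\).
The \emph{boundary structure} of \(\gamma\) has the finite conductivities \(\sigma_{j+1},\dots,\sigma_L\) given by the formula above.
Its core is the whole of \(D_j\), which is insulating if \(\gamma_j=-1\) and perfectly conducting if \(\gamma_j=1\).

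\begin{lemma}\label{lem:shield}
Let \(\Phi_k\to\Phi\) in \(\Diff_Q\), and let \(\gamma^k\in(-1,1)^L\) converge to a boundary point \(\gamma\).
For arbitrary cores \(\kappa_k\), the CGPTs of \(\Phi_k(\mathcal D)\) with contrasts \(\gamma^k\) converge to those of the boundary structure of \(\gamma\) on \(\Phi(\mathcal D)\).
\end{lemma}

\begin{proof}
A competitor vanishing on \(D_L\) shows that the minimizers in \eqref{eq:dirichlet} have uniformly bounded energy.
Multiplying the coefficients by \(1+o(1)\) therefore changes the minimum by \(o(1)\).
By \eqref{eq:pullback}, we may thus assume that the geometry and \(\sigma_{j+1},\dots,\sigma_L\) do not depend on \(k\).

Suppose that \(\sigma_j^k\to0\).
Dropping the energy in \(D_j\) shows that the minimum is at least the insulating minimum.
For the converse, extend the insulating minimizer to a function in \(H^1(B)\) that vanishes on \(D_{j-1}\).
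Its energy in \(D_j\) is \(O(\sigma_j^k)\).

Suppose that \(\sigma_j^k\to\infty\).
The conducting minimizer is a competitor with no energy in \(D_j\), which gives the upper bound.
The minimizers are bounded modulo constants in \(H^1(B\setminus\overline{D_{j-1}})\), and their gradients tend to zero in \(L^2(A_j)\).
Any weak limit is constant on the connected set \(A_j\) and extends by this constant to \(D_j\).
Lower semicontinuity gives the lower bound, and polarization completes the proof.
\end{proof}

Consequently, for each fixed core the CGPTs extend continuously to \([-1,1]^L\).
For a constant core, the extension is jointly continuous on \(\Diff_Q\times[-1,1]^L\).
Its boundary values depend neither on the core nor on \(D_0\).

\section{Main results under cyclic symmetry}\label{sec:main}

\subsection{Global existence and continuation}

\begin{definition}
A \(C_Q\)-symmetric geometry with \(L=L_{K,Q}\) coatings is \emph{regular} if \(\N^{(2)}\neq0\) whenever some \(D_j\), \(1\leq j\leq L\), is insulating and the coatings outside it have finite positive conductivities.
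\end{definition}

By Lemma~\ref{lem:duality}, this means that \(\mathcal G\) has no zero on the boundary of the cube.

\begin{theorem}\label{thm:global}
Let \(K,Q\geq1\), and let \(\mathcal D\) be any \(C_Q\)-symmetric geometry with \(L=L_{K,Q}\) coatings.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item The set of \(\Phi\in\Diff_Q\) for which \(\Phi(\mathcal D)\) is regular is open and dense.
\item If \(\mathcal D\) is regular, then \(\mathcal G(\kappa,\cdot)\) has a zero in \(\R^L\) for every \(C_Q\)-invariant core \(\kappa\).
All zeros lie in an open ball independent of \(\kappa\), and the Brouwer degree on this ball is odd.
\item If \(\mathcal D\) is regular, the connected component of the origin in
\[
 \mathcal Z=\{(\delta,\eta)\in\R\times\R^L:\mathcal G(e^\delta,\eta)=0\}
\]
projects onto the whole \(\delta\)-axis.
\end{enumerate}
\end{theorem}

Together with \eqref{eq:selection}, this gives the principal result of the paper.

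\begin{corollary}\label{cor:complete}
Let \(Q>2K\).
On every regular \(C_Q\)-symmetric geometry with \(K\) coatings, and hence on an open and dense set of such geometries, every \(C_Q\)-invariant core is made \(K\)-GPT-vanishing by finite positive isotropic coating conductivities.
This includes every constant core \(\kappa\in[0,\infty]\).
\end{corollary}

If the geometry is not regular, then by definition cancellation holds for every core once a suitable coating is made insulating.
By Lemma~\ref{lem:shield}, finite positive conductivities then make the block arbitrarily small.

For \(Q=1\), Theorem~\ref{thm:global} cancels the second-type block of an arbitrary core with \(K^2\) coatings.
For every \(Q\), the number \(L_{K,Q}\) is optimal: by Proposition~\ref{prop:generic}, fewer coatings fail for an insulating core on a generic geometry.

\begin{remark}
The radial theory gives an explicit class of regular geometries.
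An insulating disk with fewer than \(K\) concentric coatings cannot have \(\N^{(2)}_{nn}=0\) for all \(n\leq K\); see \cite[proof of Theorem~5.5]{SD} and \cite[Section~5.4]{DLT}.
Let \(Q>2K\), and let \(\partial D_1,\dots,\partial D_K\) be level curves of any equivariant exterior conformal map \(\Psi(w)=w+O(w^{1-Q})\).
Then \(\Psi(w)^n=w^n+O(w^{-1})\) for \(n\leq K\).
When \(D_j\) is insulating, \(u_n\circ\Psi\) is therefore the radial solution, and \(\N^{(2)}_{nn}\) has its radial value.
Hence all these geometries are regular, and the smallness assumption in \cite[Theorem~3.8]{DLT} can be replaced by univalence.
This remark is not used below.
\end{remark}

\subsection{Failure of global uniqueness}

For \(Q>2K\), identify \(\mathcal H\) with \(\R^K\).
The material Jacobian at the homogeneous medium is
\begin{equation}\label{eq:J}
 J_{nj}=\partial_{\eta_j}\N^{(2)}_{nn}\big|_{\kappa=1,\,\eta=0}=2n^2\int_{A_j}|z|^{2n-2}.
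\end{equation}
When \(\det J\neq0\), there is a unique small solution for each \(\kappa\) near one \cite[Theorem~3.3]{DLT}.

\begin{theorem}\label{thm:nonunique}
Let \(K\geq2\) and \(Q>2K\).
There is a regular \(C_Q\)-symmetric geometry with \(K\) coatings, smooth strictly convex interfaces, and \(\det J\neq0\), on which every constant core \(\kappa\) near one admits at least two \(K\)-GPT-vanishing vectors \(\eta\in\R^K\).
The same holds on all sufficiently small deformations of this geometry.
\end{theorem}

\section{Genericity of regular geometries}\label{sec:generic}

Density in Theorem~\ref{thm:global}(i) will follow from the next statement.

\begin{proposition}\label{prop:generic}
Let \(0\leq p<L_{K,Q}\), and let \(\mathcal E=(E_0,\dots,E_p)\) be a \(C_Q\)-symmetric geometry with insulating core.
Let \(F(\Phi,s)\in\mathcal H\) be the second-type block of \(\Phi(\mathcal E)\) with coating conductivities \(e^{s_1},\dots,e^{s_p}\).
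Then the set of \(\Phi\in\Diff_Q\) for which \(F(\Phi,\cdot)\) has a zero in \(\R^p\) is meager.
\end{proposition}

\subsection{Replacing a singular zero by a simple one}

The zeros of \(F(\Phi,\cdot)\) may be degenerate.
We handle them by a desingularization argument familiar from the work of Khovanskii and Wilkie; see \cite{Wilkie}.

\begin{lemma}\label{lem:simple}
Let \(f:\R^p\to\R^N\) be real analytic and have a zero.
Let \(\mathscr A\) be the \(\mathbb Q\)-algebra generated by the coordinates and by the partial derivatives of all orders, including order zero, of the components of \(f\).
There are a zero \(s\) of \(f\) and \(P=(P_1,\dots,P_p)\in\mathscr A^p\) with \(P(s)=0\) and \(\det DP(s)\neq0\).
\end{lemma}

\begin{proof}
Choose a zero \(s\) of \(f\) and functions \(P_1,\dots,P_r\in\mathscr A\) that vanish at \(s\) with independent gradients, with \(r\) as large as possible.
Suppose that \(r<p\).
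After permuting coordinates, the common zero set \(Y\) of the \(P_i\) is, near \(s\), a graph over \(s_{r+1},\dots,s_p\).
The vector fields
\[
 V_lP=\det\frac{\partial(P_1,\dots,P_r,P)}{\partial(s_1,\dots,s_r,s_l)},\qquad r<l\leq p,
\]
preserve \(\mathscr A\) and form a tangent frame of \(Y\) near \(s\).
If \(P\in\mathscr A\) vanishes at \(s\), then so does each \(V_lP\), by the maximality of \(r\).
By iteration and analyticity, \(P\) vanishes on \(Y\) near \(s\).
In particular, \(f\) does.
Choose a nearby point of \(Y\) at which \(s_{r+1}\) has a rational value \(q\).
Adjoining the function \(s_{r+1}-q\) at this point contradicts maximality.
\end{proof}

\subsection{Dependence on the phases}

Consider measurable partitions of \(B\setminus\overline{E_0}\) into phases with conductivities \(1,e^{s_1},\dots,e^{s_p}\), with \(E_0\) insulating.
The weak form of \eqref{eq:problem} is coercive for complex \(s\) with \(|\operatorname{Im}s_i|<\pi/2\).
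The CGPTs are therefore holomorphic in \(s\) and locally bounded, uniformly in the partition.

Suppose that two partitions differ only on a set \(W\).
Subtracting the weak formulations gives
\[
 \|\nabla(\widetilde u_H-u_H)\|_{L^2}\leq C\|\nabla u_H\|_{L^2(W)},
 \qquad
 (\widetilde\M-\M)(H',H)=\int_W(\widetilde\sigma-\sigma)\nabla\widetilde u_H\cdot\nabla u_{H'} .
\]
Hence, locally uniformly in complex \(s\),
\begin{equation}\label{eq:weak}
 |(\widetilde\M-\M)(H',H)|\leq C\|\nabla u_H\|_{L^2(W)}\|\nabla u_{H'}\|_{L^2(W)}.
\end{equation}
By Montel's theorem, convergence of partitions in measure implies locally uniform convergence of the CGPTs and of all their \(s\)-derivatives.

We also use the standard small-inclusion formula \cite{CMV,AK}.
If disks of radius \(\varepsilon\) and conductivity \(\lambda>0\) are inserted at fixed distinct points \(z_k\) of the background, then
\begin{equation}\label{eq:small}
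 (\widetilde\M-\M)(H',H)=2\pi\varepsilon^2\,\frac{\lambda-1}{\lambda+1}\sum_k\nabla u_{H'}(z_k)\cdot\nabla u_H(z_k)+o(\varepsilon^2).
\end{equation}

\subsection{Continuation to an exterior inclusion}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
If all coatings have conductivity one, the competitor \(v=H\) in \eqref{eq:dirichlet} gives \(\N^{(2)}_{11}\leq-2|\Phi(E_0)|<0\).
Thus \(F(\Phi,0)\neq0\), and we may assume \(p\geq1\).
Suppose that the set in question is not meager.

\emph{Step 1: a local family of zeros.}
By \eqref{eq:pullback} and analytic inversion of coercive operators, \(F\) is a real-analytic function of \((D\Phi,s)\in L^\infty\times\R^p\).
Fix coordinates on \(\mathcal H\).
There are countably many \(p\)-tuples \(P\) of rational polynomials in \(s\) and the \(s\)-derivatives of \(F\).
By the implicit-function theorem and second countability, each set
\[
 \{(\Phi,s):P(\Phi,s)=0,\ \det\partial_sP(\Phi,s)\neq0\}
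\]
is a countable union of graphs of continuous functions \(s(\Phi)\) defined on open sets.
By Lemma~\ref{lem:simple}, our nonmeager set is the union of the corresponding sets \(\{\Phi:F(\Phi,s(\Phi))=0\}\).
Each of these is relatively closed in an open set, so one of them has an interior point.

After replacing \(\mathcal E\) by a deformation, we may assume that this point is the identity.
We then have a system \(P\) and a simple zero \(s^0\) of \(P(\id,\cdot)\) whose continuation satisfies
\begin{equation}\label{eq:family}
 F(\Phi,s(\Phi))=0
\end{equation}
for all \(\Phi\) near \(\id\).
Since \(s^0\neq0\), we can fix \(i\) with \(\lambda=e^{s_i^0}\neq1\).

\emph{Step 2: continuation to deformations of small area.}
The expression \(P\) makes sense for every symmetric measurable partition.
By \eqref{eq:weak}, there are a ball around \(s^0\) and a number \(a>0\) with the following property.
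If a partition differs from that of \(\mathcal E\) on a set of area less than \(a\), its system \(P\) has exactly one zero in the ball.
This zero is simple, depends continuously on the partition, and lies within \(C|P(s^0)|\) of \(s^0\).

Let \(\mathcal U\) consist of those \(\Phi\in\Diff_Q\) that equal the identity on \(E_0\) and change the partition on a set of area less than \(a\).
It is open in a closed affine subspace.
The left-hand side of \eqref{eq:family} is defined on \(\mathcal U\) and is real analytic along line segments.
If it vanishes near one point of a convex open subset of \(\mathcal U\), it therefore vanishes on that subset.
It follows that \eqref{eq:family} holds on the whole connected component \(\mathcal U_0\) of the identity.

\emph{Step 3: creation of an inclusion.}
Fix \(z_0\in B\setminus\overline{E_p}\), and let \(W_\varepsilon\) be the union of the disks of radius \(\varepsilon\) about the points \(\omega^kz_0\).
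Let \(F^\varepsilon(s)\) be the block obtained from \(\mathcal E\) by filling \(W_\varepsilon\) with the material of coating \(i\).

The group \(C_Q\) acts freely on the connected set \(B\setminus\overline{E_0}\), since \(0\in\overline{E_0}\) when \(Q\geq2\).
Lifting a simple arc from the quotient gives an arc in this set, from coating \(i\) to \(z_0\), whose \(Q\) rotations are disjoint.
For small \(\varepsilon\), let \(U\) be a connected open neighborhood of the union of this arc and the closed disk \(\overline{B(z_0,\varepsilon)}\).
We choose \(U\) with disjoint rotations and with area arbitrarily close to \(\pi\varepsilon^2\).

By the disk isotopy theorem \cite[Chapter~8]{Hirsch}, an isotopy compactly supported in \(U\) carries a small disk inside coating \(i\) onto \(B(z_0,\varepsilon)\).
Extend it equivariantly.
Since \(Q|U|<a\), the isotopy stays in \(\mathcal U_0\).
As \(U\) shrinks, the final partitions converge in measure to the one defining \(F^\varepsilon\).
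Passing to the limit in \eqref{eq:family}, we obtain
\[
 F^\varepsilon(s^\varepsilon)=0,
\]
where \(s^\varepsilon\) is the zero of the corresponding system \(P\).

\emph{Step 4: contradiction.}
Write \(F^0=F(\id,\cdot)\).
The unperturbed fields are smooth near \(W_\varepsilon\).
By \eqref{eq:weak} and Cauchy's estimates, \(F^\varepsilon-F^0\) and each of its \(s\)-derivatives are \(O(\varepsilon^2)\) near \(s^0\).
Hence \(s^\varepsilon-s^0=O(\varepsilon^2)\), and
\begin{equation}\label{eq:linear}
 DF^0(s^0)(s^\varepsilon-s^0)+(F^\varepsilon-F^0)(s^0)=O(\varepsilon^4).
\end{equation}
Since \(p<\dim\mathcal H\), there is a nonzero \((c_{mn})\in\mathcal H\) such that \(X\mapsto\sum c_{mn}X_{mn}\) annihilates the range of \(DF^0(s^0)\).
This matrix does not depend on \(z_0\).
With the fields of \(\mathcal E\) at \(s^0\), put
\[
 \varrho=\sum_{m,n}c_{mn}\nabla\overline{u_m}\cdot\nabla u_n
 =2\sum_{m,n}c_{mn}\big(\overline{\partial u_m}\,\partial u_n+\overline{\bar\partial u_m}\,\bar\partial u_n\big).
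\]
This function is \(C_Q\)-invariant.
Equations \eqref{eq:small} and \eqref{eq:linear} therefore give \(\varrho(z_0)=0\).
As \(z_0\) was arbitrary, analyticity yields \(\varrho=0\) throughout the exterior of \(E_p\).

By \eqref{eq:expansion}, the coefficient of \(\bar z^{m-1}z^{n-1}\) in the double Laurent series of \(\varrho\) at infinity is \(2mn\,c_{mn}\).
Thus every \(c_{mn}\) is zero, a contradiction.
\end{proof}

\section{Proofs of the global results}\label{sec:degree}

\subsection{Existence and continuation}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
(i) Regularity says that a jointly continuous map has no zero on the compact boundary of the cube, so it is an open condition.
Apply Proposition~\ref{prop:generic} to \((D_j,\dots,D_L)\) for each \(1\leq j\leq L\).
The nonregular deformations form a meager set, and density follows from Baire's theorem.

(ii) The map \(\mathcal G(\kappa,\cdot)\) is continuous from \([-1,1]^L\) to \(\mathcal H\cong\R^L\).
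Its boundary values are nonzero by regularity.
The boundary structures of \(\gamma\) and \(-\gamma\) have reciprocal conductivities, so these values are odd by Lemma~\ref{lem:duality}.
Borsuk's theorem states that a map which is odd and nonzero on the boundary of a bounded symmetric open neighborhood of the origin has odd degree \cite[\S4]{Deimling}.
Hence there is a zero in the open cube.

If the zeros for varying cores were unbounded in \(\eta\), their contrasts would accumulate at a boundary point.
By Lemma~\ref{lem:shield}, that point would be a zero, contrary to regularity.
The statement about the degree on a ball follows by excision and change of variables.

(iii) By Lemma~\ref{lem:duality}, the map \((\delta,\eta)\mapsto\mathcal G(e^\delta,\eta)\) is odd.
Thus \(\mathcal Z\) and the component \(\mathcal C\) of the origin are symmetric.
Suppose that \(\mathcal C\) is bounded.
A compact component of a locally compact Hausdorff space has a compact open neighborhood.
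Let \(\mathcal K\subset\mathcal Z\) be such a neighborhood of \(\mathcal C\).

A small metric neighborhood \(\mathcal O\subset\R^{L+1}\) of \(\mathcal K\cup(-\mathcal K)\) is bounded and symmetric, contains the origin, and satisfies \(\partial\mathcal O\cap\mathcal Z=\emptyset\).
This contradicts the Borsuk--Ulam theorem, by which every odd continuous map \(\partial\mathcal O\to\R^L\) has a zero \cite[\S4]{Deimling}.
Hence \(\mathcal C\) is unbounded.
By (ii), \(\eta\) is bounded on \(\mathcal C\).
The projection of \(\mathcal C\) to the \(\delta\)-axis is therefore an unbounded symmetric interval, which is \(\R\).
\end{proof}

\subsection{Nonuniqueness}

The total degree does not depend on \(D_0\).
We construct a geometry on which the index of the homogeneous solution does.

\begin{proof}[Proof of Theorem~\ref{thm:nonunique}]
Let \(R(\theta)=1+a\cos Q\theta\), with \(a>0\) so small that the boundary of \(D_1=\{r<R(\theta)\}\) has positive curvature.
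For \(t>0\), put \(x_j=1+(j-1)t\) and \(D_j=\sqrt{x_j}\,D_1\).
Up to positive row factors, the columns \(2\leq j\leq K\) of \eqref{eq:J} have entries \(x_j^n-x_{j-1}^n\).
They are independent, by the Vandermonde determinant.
Expansion along the first column therefore gives
\[
 \det J=c_t\int_{A_1}P_t(|z|^2),\qquad c_t>0,
\]
where \(P_t\) is a real polynomial of degree less than \(K\) with coefficient norm one.
Neither \(c_t\) nor \(P_t\) depends on \(D_0\).
Replacing the first column by the second shows that \(\int_{A_2}P_t(|z|^2)=0\).

Divide the last identity by \(t\), and let \(t\to0\) along a sequence for which \(P_t\to P_0\neq0\).
Then \(\int_0^{2\pi}P_0(R^2)R^2\,d\theta=0\).
Since \(R\) is not constant, \(P_0(R^2)\) takes both signs.
Fix \(t\) for which \(P_t(R^2)\) does too.
Choose smooth positive \(2\pi/Q\)-periodic functions \(h_\pm\) with
\[
 \pm\int_0^{2\pi}h_\pm P_t(R^2)R\,d\theta>0 .
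\]
For small \(\varepsilon\), the cores \(D_0^\pm=\{r<R-\varepsilon h_\pm\}\) have positive curvature and give determinants \(\det J^\pm\) of opposite signs.
By Theorem~\ref{thm:global}(i), a small common deformation makes both geometries regular and preserves these properties.

The two material maps agree on the boundary of the cube, so they have the same total degree \(d\).
Choose the core for which \(\operatorname{sign}\det J\neq d\).
At \(\kappa=1\), the degree on a small ball about \(\eta=0\) is \(\operatorname{sign}\det J\).
Both degrees persist under small changes of \(\kappa\) and of the geometry.
By additivity, there is one zero inside the small ball and another outside it.
\end{proof}

\section{Main result without geometric symmetry}\label{sec:free}

\subsection{An obstruction for the first-type block}

The block \(\N^{(1)}\) is even under duality, so Borsuk's theorem says nothing about it.
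In fact, Corollary~\ref{cor:complete} has no analogue for generic geometries without symmetry, however many coatings are allowed.

\begin{proposition}\label{prop:ellipse}
Let \(\mathcal D\) consist of any number of concentric homothetic noncircular ellipses, and let \(\kappa\in[0,\infty]\setminus\{1\}\) be constant.
For every \(\Phi\) near the identity in \(\Diff_1\), no choice of coating conductivities makes \(\Phi(\mathcal D)\) a \(1\)-GPT-vanishing structure.
\end{proposition}

\begin{proof}
By continuity and compactness, it suffices to exclude zeros on the closed cube for \(\Phi=\id\).
By Lemma~\ref{lem:duality}, we may assume that \(\sigma\) is bounded, and positive except possibly on an insulating ellipse.
Suppose that the polarization tensor vanishes.
Then \eqref{eq:dirichlet} gives, for every \(e\in\R^2\),
\begin{equation}\label{eq:PT}
 \min_{\nabla w\in L^2}\int_{\R^2}\big[\sigma|\nabla w|^2+(\sigma-1)(|e|^2+2e\cdot\nabla w)\big]=0.
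\end{equation}
The ellipses are preserved by a group \(G_t=e^{tX}\) of area-preserving linear maps for which \(Y=X+X^{\mathsf T}\) is nonzero and traceless.
Let \(e,e^\perp\) be orthonormal eigenvectors of \(Y\), let \(w\) be the decaying minimizer for \(e\), and put
\[
 T=\int_{\R^2}\big[\sigma\nabla w\otimes\nabla w+(\sigma-1)(e\otimes e+e\otimes\nabla w+\nabla w\otimes e)\big].
\]
Use \(w\circ G_t\) as a competitor in \eqref{eq:PT} for the vector \(G_t^{\mathsf T}e\).
This gives \(\operatorname{tr}(G_tG_t^{\mathsf T}T)\geq0\), with equality at \(t=0\).
Hence \(\operatorname{tr}T=\operatorname{tr}(YT)=0\), and so
\[
 0=e^\perp\cdot Te^\perp=\int_{\R^2}\sigma\,(e^\perp\cdot\nabla w)^2 .
\]
Almost every point where \(\sigma>0\) lies on a half-line parallel to \(e^\perp\) that avoids the insulating ellipse.
Thus \(w=0\) where \(\sigma>0\).
The equation now reads \(e\cdot\nabla\sigma=0\) in the sense of distributions.
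Since \(\sigma-1\) has compact support, \(\sigma\equiv1\), a contradiction.
\end{proof}

\subsection{Level curves of an interior conformal map}

Complete cancellation thus requires a suitable class of geometries.
Let \(\mathcal S\) be the set of holomorphic maps of the unit disk that extend to smooth embeddings of the closed disk, with the \(C^\infty\) topology.
For \(g\in\mathcal S\), the curves \(g(\{|w|=r\})\) are the level curves of the Green function of \(\Omega=g(\{|w|<1\})\) with pole \(g(0)\).
For polynomial \(g\), Wang and Schiavone used such interfaces to obtain neutrality to uniform fields; see the account in \cite{Choi}.

\begin{theorem}\label{thm:green}
For every \(K\geq1\), there is an open and dense set \(\mathcal S_K\subset\mathcal S\) with the following property.
Given \(g\in\mathcal S_K\) and \(0<r_*<1\), there is \(L_0\) such that, for every \(L\geq L_0\), all radii
\[
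 r_*\leq r_0<r_1<\dots<r_L\leq1,
\]
and every core, the geometry \(D_j=g(\{|w|<r_j\})\) is made \(K\)-GPT-vanishing by finite positive isotropic coating conductivities.
\end{theorem}

The core may be inhomogeneous and anisotropic, so it may contain an inclusion of any shape.
In the proof, small changes of the low radial modes control \(\N^{(2)}\) at first order and \(\N^{(1)}\) at second order.

\subsection{The response of a diagonal medium}

Let \(\mathcal X=H^{1/2}(\partial\Omega)/\R\), with the inner product \(\langle\cdot,\cdot\rangle\) given by the Dirichlet integral of the harmonic extensions to \(\Omega\).
We extend it complex bilinearly.
Through \(g\), the space \(\mathcal X\) is the orthogonal sum of the planes \(\mathcal X_n\) spanned by \(\operatorname{Re}w^n\) and \(\operatorname{Im}w^n\).
Moreover, \(\langle\bar w^n,w^n\rangle=2\pi n\) and \(\langle w^m,w^n\rangle=0\).
Let \(E\) be the bounded, uniformly positive operator for which \(\langle Ef,f\rangle\) is the exterior Dirichlet integral, and put \(S=(I+E)^{-1}\).

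Suppose that the medium in \(\Omega\) has minimal energy \(\langle(I+\mathsf D)f,f\rangle\) for the boundary value \(f\).
Then \eqref{eq:dirichlet} becomes
\begin{equation}\label{eq:modal}
 \M(H,H)=\min_{f\in\mathcal X}\big\{\langle\mathsf Df,f\rangle+\langle(I+E)(f-H),f-H\rangle\big\}.
\end{equation}
We use this formula to define the response of any bounded self-adjoint \(\mathsf D\geq-I\).
For small \(\mathsf D\), the minimizer satisfies \(f=H-S\mathsf Df\), and
\begin{equation}\label{eq:born}
 \M(H',H)=\langle\mathsf DH',H\rangle-\langle S\mathsf DH',\mathsf DH\rangle+O(\|\mathsf D\|^3).
\end{equation}
If \(\sigma\circ g\) is scalar and radial, conformal invariance shows that \(\mathsf D\) acts on each \(\mathcal X_n\) as a real number \(d_n\geq-1\).

Define vectors \(\alpha_n\in\C^K\) and the Grunsky coefficients \(c_{mn}\) by
\[
 (g,g^2,\dots,g^K)^{\mathsf T}=\sum_{n\geq0}\alpha_nw^n,
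 \qquad
 \log\frac{g(x)-g(y)}{x-y}=\sum_{m,n\geq0}c_{mn}x^my^n .
\]
The function \(Sf\) is the single-layer potential, with kernel \(-\frac1{2\pi}\log|\cdot|\), of the interior normal derivative of \(f\).
Hence, for \(m,n\geq1\),
\[
 \langle Sw^m,w^n\rangle
 =-\frac{mn}{2\pi}\iint\log|g(e^{i\theta})-g(e^{i\varphi})|\,e^{im\theta+in\varphi}\,d\theta\,d\varphi
 =-\pi mn\,\overline{c_{mn}}.
\]
Let \(\N(d)\) be the pair of blocks of the diagonal operator with entries \(d=(d_1,\dots,d_{m_0})\), followed by zeros.
By \eqref{eq:born}, \(\N^{(2)}(d)=\ell(d)+O(|d|^2)\) and \(\N^{(1)}(d)=q(d)+O(|d|^3)\), where
\begin{equation}\label{eq:lq}
 \ell(d)=2\pi\sum_nn\,d_n\overline{\alpha_n}\alpha_n^{\mathsf T},
 \qquad
 q(d)=\pi\sum_{m,n}mn\,d_md_n\overline{c_{mn}}\,\alpha_m\alpha_n^{\mathsf T}.
\end{equation}
The map \((\ell,q)\) takes values in the real vector space of pairs consisting of a Hermitian and a complex symmetric \(K\times K\) matrix.
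Define \(\mathcal S_K\) to be the set of \(g\) for which, for some \(m_0\), this map has a zero in \(\R^{m_0}\) with surjective derivative.

\begin{lemma}\label{lem:dense}
The set \(\mathcal S_K\) is open and dense in \(\mathcal S\).
\end{lemma}

\begin{proof}
A zero with surjective derivative persists under small changes of the coefficients, which proves openness.

We next construct vectors \(a_i\in\C^K\) and a symmetric matrix \((b_{ij})\) such that
\begin{equation}\label{eq:model}
 x\longmapsto\Big(\sum_ix_i\overline{a_i}a_i^{\mathsf T},\ \sum_{i,j}x_ix_j\overline{b_{ij}}\,a_ia_j^{\mathsf T}\Big)
\end{equation}
has such a zero.
Choose the first \(K^2\) vectors so that the matrices \(\overline{a_i}a_i^{\mathsf T}\) form a basis of the Hermitian matrices.
For each \(\mu\leq\nu\) and \(\zeta\in\{1,\sqrt{-1}\}\), add two new indices \(j,j'\) with \(a_j=e_\mu\), \(a_{j'}=e_\nu\), and \(b_{jj'}=b_{j'j}=\bar\zeta\).
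Let all other \(b_{ij}\) be zero.
Take \(x_j=1\) and \(x_{j'}=0\) for each pair, and choose the first \(K^2\) coordinates to cancel the first component.
This point is a zero.
The first \(K^2\) coordinates span the first component and do not enter the second, while the derivatives in the \(x_{j'}\) span the second.

Polynomials are dense in \(\mathcal S\), so let \(g\) be a polynomial.
Since \(g'(0)\neq0\), the functions \(1,g,\dots,g^{K-1}\) are independent modulo \(w^K\).
There are therefore polynomials \(p_i\) of degree less than \(K\) such that the constant term of \(\mu g(w)^{\mu-1}p_i(1/w)\) is the \(\mu\)-th entry of \(a_i\), for \(1\leq\mu\leq K\).
For large \(N\), put \(n_i=3^iN\), \(\varepsilon=e^{-\sqrt N}\), and
\[
 g_N=g+\varepsilon h,
 \qquad
 h=\sum_iw^{n_i}p_i(1/w)+g'(0)\sum_{i\leq j}b_{ij}w^{n_i+n_j+1}.
\]
Then \(g_N\to g\) in \(\mathcal S\).
The numbers \(n_i\) and \(n_i+n_j\), \(i\leq j\), are distinct multiples of \(N\).
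Expanding \(g_N^\mu\) thus gives \(\alpha_{n_i}(g_N)=\varepsilon a_i+O(\varepsilon^2)\).

Write \([g]=(g(x)-g(y))/(x-y)\).
This polynomial has no zero on the closed bidisk, so the Taylor coefficients of \(\log[g]\) and \(1/[g]\) decay exponentially.
Uniformly on the bidisk,
\[
 \log[g_N]=\log[g]+\varepsilon[h]/[g]+O(\varepsilon^2N^2).
\]
The polynomial \([w^k]\) is the sum of all monomials of degree \(k-1\).
Hence the coefficient of \(x^{n_i}y^{n_j}\) in \([w^k]/[g]\) equals \(1/g'(0)\) for \(k=n_i+n_j+1\) and vanishes for larger \(k\).
It is exponentially small in \(N\) for the smaller exponents \(k\) occurring in \(h\).
Thus \(c_{n_in_j}(g_N)=\varepsilon(b_{ij}+o(1))\).

Set \(d_{n_i}=x_i/n_i\), and let all other \(d_n\) be zero.
The map \((\ell/(2\pi\varepsilon^2),q/(\pi\varepsilon^3))\) associated with \(g_N\) converges coefficientwise to \eqref{eq:model}.
Hence \(g_N\in\mathcal S_K\) for large \(N\).
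\end{proof}

A physical multilayer has infinitely many nonzero entries \(d_n\).
The next lemma shows that the high modes have little effect, however large they are.

\begin{lemma}\label{lem:tail}
Fix \(g\) and \(m_0\).
Let \(d\in\R^{m_0}\) be sufficiently small, extend it by zeros, and let \(M>m_0\).
For every bounded sequence \(\widetilde d_n\geq-1\), the corresponding blocks \(\widetilde\N\) satisfy
\[
 |\widetilde\N-\N(d)|\leq C_kM^{-k}+C\max_{n\leq M}|\widetilde d_n-d_n|
 \qquad\text{for every }k.
\]
The constants do not depend on \(M\), \(d\), or \(\widetilde d\).
\end{lemma}

\begin{proof}
The functional in \eqref{eq:modal} is coercive uniformly in \(\mathsf D\geq-I\), and its value at zero does not depend on \(\mathsf D\).
Its minimizers are therefore uniformly bounded.
Changing the first \(M\) entries thus produces the second term of the estimate, and we may assume that \(\widetilde d_n=d_n\) for \(n\leq M\).

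Let \(\mathcal J\) and \(\widetilde{\mathcal J}\) be the two functionals, let \(f\) minimize \(\mathcal J\), and let \(\Pi\) be the projection onto the modes \(n>M\).
The function \(f=H-S\mathsf Df\) lies in a bounded subset of a fixed finite-dimensional space of smooth functions.
Hence \(\|\Pi f\|\leq C_kM^{-k}\).
We have
\[
 \mathcal J(v)=\mathcal J(f)+\langle(I+E+\mathsf D)(v-f),v-f\rangle,
 \qquad E+\mathsf D\geq cI>0 .
\]
It follows that \(\widetilde{\mathcal J}(f-\Pi f)=\mathcal J(f-\Pi f)\leq\mathcal J(f)+C\|\Pi f\|^2\).
On the other hand, every \(v\) satisfies
\begin{align*}
 \widetilde{\mathcal J}(v)\geq\mathcal J(v)-\|\Pi v\|^2
 &\geq\mathcal J(f)+(1+c)\|v-f\|^2-(\|v-f\|+\|\Pi f\|)^2\\
 &\geq\mathcal J(f)-C\|\Pi f\|^2 .
\end{align*}
Polarization completes the proof.
\end{proof}

\subsection{Realization on prescribed level curves}

To realize the low modes, we use Cauer's synthesis of ladder networks.

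\begin{proof}[Proof of Theorem~\ref{thm:green}]
Fix \(g\in\mathcal S_K\) and the associated \(m_0\).

\emph{Step 1: a stable zero.}
There is a closed ball \(\mathfrak B\) in an affine subspace of \(\R^{m_0}\) that \((\ell,q)\) maps diffeomorphically onto a neighborhood of zero.
By \eqref{eq:lq},
\[
 \big(\tau^{-1}\N^{(2)}(\tau d),\ \tau^{-2}\N^{(1)}(\tau d)\big)\longrightarrow(\ell(d),q(d))\qquad(\tau\to0),
\]
uniformly on \(\mathfrak B\).
By stability of the degree, there is \(c>0\) such that, for all small \(\tau>0\), every continuous map \(\widetilde\N\) satisfying
\begin{equation}\label{eq:tolerance}
 |\widetilde\N(d)-\N(d)|\leq c\tau^2\qquad(d\in\tau\mathfrak B)
\end{equation}
has a zero in \(\tau\mathfrak B\).
It remains to choose conductivities, continuously in \(d\), whose blocks satisfy \eqref{eq:tolerance}.

\emph{Step 2: an ideal ladder.}
Let \(M>m_0\) be odd.
For \(t\in\R^{m_0}\) with \(|t|\leq1/2\), put \(k_j=j+t_j\) for \(j\leq m_0\) and \(k_j=j\) for \(m_0<j\leq M\).
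The polynomial \(p(k)=\prod_{j=1}^M(k+k_j)\) has all its zeros in the left half-plane.
By the Routh--Stieltjes theorem \cite[Chapter~XV]{Gantmacher}, the ratio of its odd and even parts has the expansion
\begin{equation}\label{eq:cauer}
 y(k):=\frac{p(k)-p(-k)}{p(k)+p(-k)}
 =l_Mk+\cfrac1{l_{M-1}k+\cfrac1{\ddots+\cfrac1{l_1k}}},
 \qquad l_i>0 .
\end{equation}
The \(l_i\) are rational in the coefficients of \(p\) and depend continuously on \(t\).

Let \(r\in[r_*,1]\).
Suppose that the disk \(|w|<r\) responds to mode \(n\) like a homogeneous disk of conductivity \(y(n)\), and that the conductivity is one for \(r<|w|<1\).
Separation of variables gives
\begin{equation}\label{eq:beta}
 1+d_n=\frac{1-\beta_n}{1+\beta_n},
 \qquad
 \beta_n=r^{2n}\frac{1-y(n)}{1+y(n)}=r^{2n}\prod_{j=1}^M\frac{k_j-n}{k_j+n}.
\end{equation}
In particular, \(d_n=0\) for \(m_0<n\leq M\).
For \(n\leq m_0\), we have \(\beta_n=r^{2n}\lambda_{n,M}\psi_n(t)\), where
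\[
 \psi_n(t)=\prod_{j\leq m_0}\frac{j+t_j-n}{j+t_j+n},
 \qquad
 \lambda_{n,M}=\frac{(M-n)!\,(m_0+n)!}{(M+n)!\,(m_0-n)!}\geq(2M)^{-2m_0}.
\]
The map \(\psi=(\psi_n)_{n\leq m_0}\) does not depend on \(M\) and vanishes at zero.
Its derivative there is diagonal and invertible.

Put \(\tau=M^{-2m_0-1}\).
For \(d\in\tau\mathfrak B\), the value of \(\psi\) required by \eqref{eq:beta} is \(O(1/M)\), uniformly in \(r\).
For large \(M\), every such \(d\) is therefore attained at a point \(t(d,r)\) that depends continuously on \((d,r)\).
Fix \(M\) so large that Step 1 applies and the first error term in Lemma~\ref{lem:tail} is less than \(c\tau^2/3\).
The numbers \(l_i(d,r)\) then range over a compact subset of \((0,\infty)\).

\emph{Step 3: the prescribed layers.}
Let \(\delta>0\).
If \(L\) is large in terms of \(M\), \(\delta\), and \(r_*\), then some \(M\) consecutive coatings \(A_{j+1},\dots,A_{j+M}\), with \(j\geq1\), satisfy \(\log(r_{j+M}/r_j)\leq\delta\).
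Put \(r=r_{j+M}\) and \(h_i=\log(r_{j+i}/r_{j+i-1})\), and assign
\[
 \sigma_{j+i}=l_i/h_i\quad(i\text{ odd}),
 \qquad
 \sigma_{j+i}=h_i/l_i\quad(i\text{ even}).
\]
Give all outer coatings conductivity one, and for the moment let \(D_j\) be insulating.

In mode \(n\), the pair \((u,n^{-1}\sigma|w|\partial_{|w|}u)\) crosses the \(i\)-th of these layers by the matrix
\[
 \begin{pmatrix}\cosh nh_i&\sigma_{j+i}^{-1}\sinh nh_i\\ \sigma_{j+i}\sinh nh_i&\cosh nh_i\end{pmatrix}.
\]
As \(\delta\to0\), this tends to \(\left(\begin{smallmatrix}1&0\\ l_in&1\end{smallmatrix}\right)\) for odd \(i\) and to \(\left(\begin{smallmatrix}1&l_in\\0&1\end{smallmatrix}\right)\) for even \(i\).
The convergence is uniform in \(n\leq M\), \(d\), and \(r\).
Starting from the insulating state \((1,0)\), the ratio of the second component to the first tends to the continued fraction \eqref{eq:cauer} at \(k=n\).
The entries \(\widetilde d_n\) of this medium therefore tend to \(d_n\) for \(n\leq M\).
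Fix \(\delta\), and with it \(L_0\), so that the second error term in Lemma~\ref{lem:tail} is less than \(c\tau^2/3\).

Finally, restore the given core, and give \(A_1,\dots,A_j\) a common small positive conductivity.
The CGPTs are uniformly continuous on the closed cube, by Lemma~\ref{lem:shield}.
If this conductivity is small enough, the blocks therefore change by less than \(c\tau^2/3\) for all \(d\in\tau\mathfrak B\).
The resulting conductivities are finite, positive, and continuous in \(d\), and their blocks satisfy \eqref{eq:tolerance}.
By Step 1, both blocks vanish for some \(d\).
\end{proof}

\end{document}
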